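\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Rmk}[Prop]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\cz}{\mu_{CZ}}
\numberwithin{equation}{section}

\begin{document}
\title[Two closed Reeb orbits by counting]{Equivariant symplectic homology and\\ two closed Reeb orbits by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kang's theorem that nondegenerate Reeb flows on a class of displaceable contact manifolds have two closed orbits. The index iteration formula and the index recurrence theorem of the earlier proofs are replaced by the pigeonhole principle and the basic estimate between the Conley--Zehnder index and the mean index. The same count proves Kang's theorems on prequantization bundles and on Brieskorn spheres.
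\end{abstract}

\keywords{$S^1$-equivariant symplectic homology, mean index, closed Reeb orbit}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Every Reeb flow on a closed 3-manifold has two closed orbits \cite{CGH16}. In higher dimensions a second orbit is known to exist only under additional hypotheses. Kang \cite{Kan13} found one for nondegenerate flows on three families of contact manifolds. The purpose of this paper is to derive his three theorems from a single counting argument.

Contact manifolds are closed, connected, cooriented, and of dimension $2n-1\geq3$. (The circle, which has only one orbit, must of course be excluded.) A contact form is {\em nondegenerate} if $1$ is not an eigenvalue of the linearized return map of any closed Reeb orbit, multiple covers included. Closed orbits are {\em geometrically distinct} if their images differ.

Let $(W,\om=d\lambda)$ be an exact symplectic manifold. An embedding of $(\Sigma,\xi)$ as the boundary of a compact domain $W_0\subset W$ is an {\em exact contact embedding} if $\alpha-\lambda|_\Sigma$ is exact for some contact form $\alpha$ defining $\xi$. It is {\em displaceable} if a compactly supported Hamiltonian isotopy of $W$ moves $\Sigma$ off itself. We say that $W$ is {\em convex at infinity} if it is exhausted by compact domains $W_k$ such that each $(W_k,\lambda)$ is a Liouville domain. The main theorem is the following.

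\begin{ThmA}[\cite{Kan13}]
Let $(W,d\lambda)$ be convex at infinity with $c_1(W)|_{\pi_2(W)}=0$, and let $\Sigma=\partial W_0\subset W$ be a displaceable exact contact embedding of a $(2n-1)$-dimensional contact manifold $(\Sigma,\xi)$. Suppose that
\begin{itemize}
\item[(i)] $H_i(W_0,\Sigma;\Q)\neq0$ for some odd $i$, or
\item[(ii)] $H_i(W_0,\Sigma;\Q)=0$ for every even $i\leq 2n-4$.
\end{itemize}
Then every nondegenerate contact form $\alpha$ for $\xi$ with $\alpha-\lambda|_\Sigma$ exact has two geometrically distinct closed Reeb orbits which are contractible in $W_0$, and so in $W$.
\end{ThmA}

The idea of the proof is as follows. If there is only one simple orbit, its good contractible iterates form a basis of the positive part of $S^1$-equivariant symplectic homology. Under (ii) this homology has some rank $b$ in each of the degrees $n+1,n+3,\dots$, but its total rank below degree $n+1$ is only $b-1$. Hence one of the first $b$ iterates already has index at least $n+1$, and therefore mean index greater than $2$. The indices then grow too fast to supply $b$ generators in every second degree.

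The same shortage of one generator occurs in the other two families. The first consists of {\em prequantization bundles}, that is, principal circle bundles over integral symplectic manifolds with the contact structure defined by a connection form.

\begin{ThmB}[\cite{Kan13}]
Let $(Q,\Omega)$ be a closed simply connected symplectic manifold of dimension $2n-2$ such that $[\Omega]$ is a primitive integral class and $c_1(Q)=c[\Omega]$ with $|c|>n-1$. Let $(P,\xi)$ be the prequantization bundle with Chern class $k[\Omega]$, $k\in\N$. If $(P,\xi)$ has a $\pi_1$-injective exact contact embedding into some $(W,d\lambda)$ with $c_1(W)|_{\pi_2(W)}=0$, then every nondegenerate contact form for $\xi$ has two geometrically distinct closed Reeb orbits which are contractible in $P$.
\end{ThmB}

For odd $n\geq3$ and $p\in\N$ with $p\equiv\pm1$ mod $8$, the {\em Brieskorn sphere} $\Sigma_p$ is the link
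$$
\{z_0^p+z_1^2+\dots+z_n^2=0\}\cap S^{2n+1}\subset\C^{n+1}
$$
with its canonical contact structure.

\begin{ThmC}[\cite{Kan13}]
Every nondegenerate contact form on a Brieskorn sphere has two geometrically distinct closed Reeb orbits.
\end{ThmC}

Let us compare our proof with the existing ones. Kang uses Long's normal forms and precise iteration formula \cite{Lon02} to prove monotonicity and jump properties of the index. He then distinguishes cases according to the index of the simple orbit, and he does so separately for each theorem. Abreu, Gutt, Kang and Macarini \cite{AGKM21} gave a uniform proof. It rests on the index recurrence theorem \cite[Theorem 4.1]{GGM18}, a relative of the common index jump theorem of Long and Zhu \cite{LZ02}. The multiplicity results of \cite{AM17,AM26} depend on these theorems too. The result of \cite{AGKM21} is more general than Theorem A, since it needs neither (i) nor (ii), and we do not recover that generalization.

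Our Floer theoretic input is the same standard one as in those papers, and the simplification lies in the rest of the argument. We use no normal forms, iteration formula, monotonicity of the index, or Diophantine approximation. Apart from parity, all we need from index theory is \eqref{eq:SZ} below.

Several ingredients are borrowed. The parity argument which settles case (i) is Kang's. Our growth estimate is one half of the resonance identity \cite{Vit89,GK10} for a single orbit. Kang uses this identity in the last subcase of his proof of Theorem A, where he also arrives at a contradiction at the $b$-th iterate, after determining its index from the iteration formula. For the standard sphere, where $b=1$, a short argument is given in a remark of G\"urel \cite{Gur15}; see also \cite{GHHM13} for $S^3$. What we add is the observation that, thanks to the pigeonhole principle, one never has to know which iterate has which index.

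\section{\texorpdfstring{$S^1$}{S1}-equivariant symplectic homology}

This section lists the general facts from Floer theory that we quote. Let $(W_0,\lambda)$ be a Liouville domain of dimension $2n$ with boundary $\Sigma$ and $c_1(W_0)|_{\pi_2(W_0)}=0$, and suppose that $\alpha=\lambda|_\Sigma$ is nondegenerate. From now on {\em contractible} means contractible in $W_0$.

A contractible closed Reeb orbit $x$ has a Conley--Zehnder index $\cz(x)\in\Z$, computed with any capping disk in $W_0$. If $P_x$ is the linearized return map, then
\begin{equation}\label{eq:parity}
(-1)^{\cz(x)+n-1}=\operatorname{sign}\det(1-P_x).
\end{equation}
A cover $x$ of a simple orbit $\gamma_0$, which need not itself be contractible, is {\em good} if $\det(1-P_x)$ and $\det(1-P_{\gamma_0})$ have the same sign.

We write $SH_*(W_0)$, $SH^{S^1}_*(W_0)$ and $SH^{S^1,+}_*(W_0)$ for symplectic homology, its $S^1$-equivariant version, and the positive part of the latter \cite{Vit99,BO17}. They are taken over $\Q$ and for contractible loops. We put
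$$
h_m:=\dim SH^{S^1,+}_m(W_0),\qquad m\in\Z.
$$

\begin{itemize}
\item[(F1)] {\em Generators} \cite[Proposition 3.3]{GG20}. The group $SH^{S^1,+}_*(W_0)$ is the homology of a complex of $\Q$-vector spaces whose basis is the set of good contractible closed Reeb orbits, graded by $\cz$.

\item[(F2)] {\em Relations between the three groups} \cite[Section 1]{BO17}. There is a spectral sequence converging to $SH^{S^1}_*(W_0)$ with second page $H_*(\C P^\infty;\Q)\otimes SH_*(W_0)$. There is also an exact sequence
$$
SH^{S^1}_m(W_0)\to SH^{S^1,+}_m(W_0)\to\bigoplus_{j\geq0}H_{m+n-1-2j}(W_0,\Sigma;\Q)\to SH^{S^1}_{m-1}(W_0).
$$

\item[(F3)] {\em Vanishing} \cite[Theorem 13.4]{Rit13}, based on \cite{CF09,CFO10}. If $W_0$ is exactly embedded in the completion of a Liouville domain, and $\Sigma$ is displaced there by a compactly supported Hamiltonian isotopy, then $SH_*(W_0)=0$.

\item[(F4)] {\em Invariance} \cite{BO17,Gut17}. Every contact form defining the cooriented contact structure of $\Sigma$ is induced on a graph over $\Sigma$ in the completion of $W_0$. The domain bounded by this graph has the same $SH_*^{S^1,+}$ as $W_0$.
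\end{itemize}

\section{Counting iterates}

We keep the setting of Section 2. The {\em mean index} of a contractible closed orbit $x$ is $\Delta(x)=\lim_{k\to\infty}\cz(x^k)/k$. By Salamon and Zehnder \cite[Section 3]{SZ92},
\begin{equation}\label{eq:SZ}
\Delta(x^k)=k\Delta(x),\qquad |\cz(x)-\Delta(x)|<n-1.
\end{equation}
The strictness of the inequality is essential for us, and it is visible in their construction of the index. Indeed, $\cz(x)-\Delta(x)$ is a sum of at most $n-1$ terms $1-\varphi/\pi$, where $e^{i\varphi}$ is an eigenvalue of $P_x$, and $0<\varphi<2\pi$ by nondegeneracy.

We first record the familiar description of the good covers of one orbit.

\begin{Lem}\label{lem:good}
Suppose that a simple closed Reeb orbit $\gamma_0$ has a good contractible cover, and let $\gamma$ be its shortest contractible cover. Then there is $s\in\{1,2\}$ such that the good contractible covers of $\gamma_0$ are exactly
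$$
x_j:=\gamma^{1+s(j-1)},\qquad j=1,2,3,\dots
$$
\end{Lem}

\begin{proof}
Let $A=P_{\gamma_0}$. The polynomial $(1-z^k)/(1-z)$ is a product of factors $(z-\zeta)(z-\bar\zeta)$, with one more factor $1+z$ if $k$ is even. Each quadratic factor contributes $|\det(A-\zeta)|^2>0$ to $\det(1-A^k)/\det(1-A)$. So if $\det(1+A)>0$ all covers are good, and otherwise exactly the odd ones are. The contractible covers are the iterates of $\gamma=\gamma_0^\ell$, where $\ell$ is the order of $\gamma_0$ in $\pi_1(W_0)$. In the first case take $s=1$. In the second case $\ell$ is odd, since some contractible cover is good, and we take $s=2$.
\end{proof}

All three theorems follow from the next criterion. Define
$$
B_+(t):=\sum_{m<t}h_m,\qquad B_-(t):=\sum_{m<t}h_{-m}.
$$

\begin{Prop}\label{prop:count}
There are two geometrically distinct contractible closed Reeb orbits on $(\Sigma,\alpha)$ if one of the following holds.
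\begin{itemize}
\item[(a)] $h_m\neq0$ for some even $m$ and for some odd $m$.
\item[(b)] For $B=B_+$ or $B=B_-$, there are $T>0$ and an integer $b\geq1$ such that
$$
B(T+n-1)<b\qquad\text{and}\qquad\lim_{t\to\infty}\frac{B(t)}{t}=\frac bT.
$$
\end{itemize}
\end{Prop}

\begin{proof}
In both cases the homology is nonzero, so a good contractible orbit exists by (F1). Assume that all contractible closed orbits cover the same simple orbit. Then the complex in (F1) has the basis $x_1,x_2,\dots$ of Lemma \ref{lem:good}. By \eqref{eq:parity} all the indices $\cz(x_j)$ have the same parity, which rules out (a). It also forces the differential to vanish, so that
$$
B_\pm(t)=\#\{j\,|\,\pm\cz(x_j)<t\}.
$$

Suppose that (b) holds for $B_+$. Since $B_+(T+n-1)<b$, there is $i\in\{1,\dots,b\}$ with $\cz(x_i)\geq T+n-1$. By \eqref{eq:SZ} we have $\Delta(x_i)>T$. Thus $\delta:=s\Delta(\gamma)$ is positive and
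$$
T<\Delta(x_i)=\Delta(\gamma)+(i-1)\delta\leq b\delta.
$$
On the other hand, if $\cz(x_j)<t$ then \eqref{eq:SZ} gives $(j-1)\delta<\Delta(x_j)<t+n-1$. Hence $B_+(t)\leq1+(t+n-1)/\delta$ for $t>0$, and
$$
\lim_{t\to\infty}\frac{B_+(t)}{t}\leq\frac1\delta<\frac bT.
$$
This contradicts (b). For $B_-$, apply the same argument to $-\cz$ and $-\Delta$, which also satisfy \eqref{eq:SZ}.
\end{proof}

\section{Proofs of the main results}

It remains to read off $T$ and $b$ from the homology.

\subsection{Displaceable case}

\begin{proof}[\bf Proof of Theorem A]
Choose $k$ so large that the interior of $W_k$ contains $W_0$ and the support of the displacing isotopy. After adding to $\lambda$ the differential of a function supported near $\Sigma$, we have $\lambda|_\Sigma=\alpha$. The Liouville vector field is then transverse to the connected hypersurface $\Sigma$, and it points out of $W_0$ by Stokes' theorem. So $W_0$ is a Liouville domain with $c_1(W_0)|_{\pi_2(W_0)}=0$ whose boundary is displaceable in the completion of $W_k$.

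By (F3) we have $SH_*(W_0)=0$. The spectral sequence in (F2) gives $SH^{S^1}_*(W_0)=0$, and the exact sequence gives
\begin{equation}\label{eq:disp}
h_m=\sum_{j\geq0}\beta_{m+n-1-2j},\qquad\text{where }\ \beta_i:=\dim H_i(W_0,\Sigma;\Q).
\end{equation}
Note that $\beta_{2n}=1$, so $h_{n+1}\neq0$.

If $\beta_i\neq0$ for some odd $i$, then also $h_{i-n+1}\neq0$. The degrees $n+1$ and $i-n+1$ have opposite parity, so Proposition \ref{prop:count}(a) applies.

Otherwise (ii) holds, and all $\beta_i$ vanish except $\beta_{2n}$ and possibly $\beta_{2n-2}$. Put $b:=1+\beta_{2n-2}$. Then \eqref{eq:disp} reads
$$
h_{n-1}=b-1,\qquad h_{n+1}=h_{n+3}=h_{n+5}=\dots=b,
$$
with $h_m=0$ in all other degrees. Thus $B_+(n+1)=b-1$ and $B_+(t)/t\to b/2$, so Proposition \ref{prop:count}(b) applies with $T=2$.
\end{proof}

\begin{Rmk}
The count explains the shape of condition (ii). Suppose that the odd $\beta_i$ vanish, and let $b=\sum_j\beta_{2n-2j}$. By \eqref{eq:disp} we have $B_+(n+1)=\sum_j j\,\beta_{2n-2j}$. This is smaller than $b$ precisely when $\beta_{2n-2j}=0$ for all $j\geq2$.
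\end{Rmk}

\subsection{Prequantization bundles}

\begin{proof}[\bf Proof of Theorem B]
Let $W_0$ be the domain bounded by $P$, made into a Liouville domain as above. By $\pi_1$-injectivity, a loop in $P$ is contractible in $W_0$ if and only if it is contractible in $P$. By (F4) it suffices to verify condition (b) of Proposition \ref{prop:count} for $W_0$, and the homology may be computed with the connection form. We recall this computation, which \cite{Kan13} attributes to van Koert; compare \cite{GGM18}.

Since $Q$ is simply connected and $[\Omega]$ is primitive, $\pi_1(P)$ is cyclic of order $k$ and is generated by the fiber. So the contractible closed orbits of the connection form are the $kN$-fold fibers, $N\in\N$. Their Robbin--Salamon index is $2Nc$, see \cite{Bou02}. The Morse--Bott spectral sequence (\cite[Section 5]{KvK16}, \cite[Section 2]{AGKM21}) converges to $SH^{S^1,+}_*(W_0)$. Its first page has one column for each $N$, namely $H_*(Q;\Q)$ with total degree raised by $2Nc-(n-1)$. The coefficients are untwisted, because $Q$ is simply connected and the return map of a simple fiber is the identity.

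The $N$-th column lies in the degrees $m$ with $|m-2Nc|\leq n-1$. As $|c|\geq n$, degrees in different columns differ by at least $2$. So all differentials vanish, and
$$
h_m=\sum_{N\geq1}\dim H_{m-2Nc+n-1}(Q;\Q).
$$

Take $T:=2|c|$ and $b:=\dim H_*(Q;\Q)$. Let $B=B_+$ if $c>0$ and $B=B_-$ if $c<0$. Each column has total rank $b$, so $B(t)/t\to b/T$. Only the first column contributes to $B(T+n-1)$, because $2T-(n-1)>T+n-1$. This column has rank one in the degree with $|m|=T+n-1$, which comes from $H_{2n-2}(Q;\Q)$ or $H_0(Q;\Q)$ and is not counted. Hence $B(T+n-1)=b-1$.
\end{proof}

\subsection{Brieskorn spheres}

\begin{proof}[\bf Proof of Theorem C]
For $p=1$ we have the standard contact sphere. Each of its contact forms is induced on a starshaped hypersurface in $\C^n$, so case (ii) of Theorem A applies.

Let $p>1$, and let $W_0$ be the Milnor fiber, a Liouville filling of $\Sigma_p$ with $c_1(W_0)=0$. By (F4) it again suffices to verify condition (b). The ranks $h_m$ were found by Ustilovsky \cite{Ust99}; see \cite{Gut17,KvK16} for the formulation in terms of $SH^{S^1,+}$. Subtracting $n-3$ from his degrees to obtain the grading by $\cz$, put
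$$
f(N):=2\lfloor 2N/p\rfloor+2N(n-2)+n-1.
$$
His result is
$$
h_m=\begin{cases}
0&\text{if $m$ is odd or $m<n-1$},\\
2&\text{if $m=f(N)$ for some $N\geq1$ with $p\nmid 2N+1$},\\
1&\text{otherwise}.
\end{cases}
$$

Take $T:=2p(n-2)+4$ and $b:=T/2+p-1$. The function $f$ is strictly increasing, and $f(N+p)=f(N)+T$. Among any $p$ consecutive integers $N$, exactly one satisfies $p\mid 2N+1$. Therefore $B_+(t)/t\to b/T$.

There are $T/2$ even degrees $m$ with $n-1\leq m<T+n-1$. Since $f(p)=T+n-1$, those of rank two are the $f(N)$ with $1\leq N\leq p-1$ and $N\neq(p-1)/2$. Hence $B_+(T+n-1)=T/2+p-2=b-1$.
\end{proof}

\begin{thebibliography}{GHHM13}

\bibitem[AGKM21]{AGKM21} M. Abreu, J. Gutt, J. Kang, L. Macarini, {\em Two closed orbits for non-degenerate Reeb flows}, Math. Proc. Cambridge Philos. Soc. 170 (2021); arXiv:1903.06523.

\bibitem[AM17]{AM17} M. Abreu, L. Macarini, {\em Multiplicity of periodic orbits for dynamically convex contact forms}, J. Fixed Point Theory Appl. 19 (2017); arXiv:1509.08441.

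\bibitem[AM26]{AM26} M. Abreu, L. Macarini, {\em Multiplicity of closed Reeb orbits on contact manifolds with periodic equivariant symplectic homology}, arXiv:2607.01219.

\bibitem[Bou02]{Bou02} F. Bourgeois, {\em A Morse--Bott approach to contact homology}, Ph.D. thesis, Stanford University, 2002.

\bibitem[BO17]{BO17} F. Bourgeois, A. Oancea, {\em $S^1$-equivariant symplectic homology and linearized contact homology}, Int. Math. Res. Not. (2017); arXiv:1212.3731.

\bibitem[CF09]{CF09} K. Cieliebak, U. Frauenfelder, {\em A Floer homology for exact contact embeddings}, Pacific J. Math. 239 (2009).

\bibitem[CFO10]{CFO10} K. Cieliebak, U. Frauenfelder, A. Oancea, {\em Rabinowitz Floer homology and symplectic homology}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010).

\bibitem[CGH16]{CGH16} D. Cristofaro-Gardiner, M. Hutchings, {\em From one Reeb orbit to two}, J. Differential Geom. 102 (2016); arXiv:1202.4839.

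\bibitem[GG20]{GG20} V. L. Ginzburg, B. Z. G\"urel, {\em Lusternik--Schnirelmann theory and closed Reeb orbits}, Math. Z. 295 (2020); arXiv:1601.03092.

\bibitem[GGM18]{GGM18} V. L. Ginzburg, B. Z. G\"urel, L. Macarini, {\em Multiplicity of closed Reeb orbits on prequantization bundles}, Israel J. Math. 228 (2018); arXiv:1703.04054.

\bibitem[GHHM13]{GHHM13} V. L. Ginzburg, D. Hein, U. L. Hryniewicz, L. Macarini, {\em Closed Reeb orbits on the sphere and symplectically degenerate maxima}, Acta Math. Vietnam. 38 (2013); arXiv:1210.5037.

\bibitem[GK10]{GK10} V. L. Ginzburg, E. Kerman, {\em Homological resonances for Hamiltonian diffeomorphisms and Reeb flows}, Int. Math. Res. Not. (2010).

\bibitem[G\"ur15]{Gur15} B. Z. G\"urel, {\em Perfect Reeb flows and action-index relations}, Geom. Dedicata 174 (2015); arXiv:1401.2665.

\bibitem[Gut17]{Gut17} J. Gutt, {\em The positive equivariant symplectic homology as an invariant for some contact manifolds}, J. Symplectic Geom. 15 (2017); arXiv:1503.01443.

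\bibitem[Kan13]{Kan13} J. Kang, {\em Equivariant symplectic homology and multiple closed Reeb orbits}, Internat. J. Math. 24 (2013); arXiv:1305.1245.

\bibitem[KvK16]{KvK16} M. Kwon, O. van Koert, {\em Brieskorn manifolds in contact topology}, Bull. Lond. Math. Soc. 48 (2016); arXiv:1310.0343.

\bibitem[Lon02]{Lon02} Y. Long, {\em Index theory for symplectic paths with applications}, Progress in Mathematics 207, Birkh\"auser, 2002.

\bibitem[LZ02]{LZ02} Y. Long, C. Zhu, {\em Closed characteristics on compact convex hypersurfaces in $\mathbb{R}^{2n}$}, Ann. of Math. 155 (2002).

\bibitem[Rit13]{Rit13} A. F. Ritter, {\em Topological quantum field theory structure on symplectic cohomology}, J. Topol. 6 (2013); arXiv:1003.1781.

\bibitem[SZ92]{SZ92} D. Salamon, E. Zehnder, {\em Morse theory for periodic solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl. Math. 45 (1992).

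\bibitem[Ust99]{Ust99} I. Ustilovsky, {\em Infinitely many contact structures on $S^{4m+1}$}, Int. Math. Res. Not. (1999).

\bibitem[Vit89]{Vit89} C. Viterbo, {\em Equivariant Morse theory for starshaped Hamiltonian systems}, Trans. Amer. Math. Soc. 311 (1989).

\bibitem[Vit99]{Vit99} C. Viterbo, {\em Functors and computations in Floer homology with applications, I}, Geom. Funct. Anal. 9 (1999).

\end{thebibliography}
\end{document}
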